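# Nonlinearly damped waves that are neither slow nor fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy $E(t)$ of solutions to $u_{tt}-\Delta u+|u_t|^\alpha u_t=0$. In finite dimension, every nonzero solution of the analogous equation has energy of exact order $t^{-2/\alpha}$. Haraux asked whether this can fail for the wave equation.

We show that it can, by a power of $t$. For cubic damping on a square with Dirichlet conditions, we construct a finite-energy solution whose energy is of order $t^{-1}$ along one sequence of times, and at most $t^{-3/2+o(1)}$ along another. On a torus of dimension at least two the same happens for every $0<\alpha\le2$, with exponents $2/\alpha$ and $2/\alpha+2$. The drops of the energy are caused by the compression of waves onto Besicovitch sets.

**Mathematics Subject Classification 2020:** 35B40, 35L71, 35B05.

## 1. Introduction

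This paper concerns the long-time behavior of finite-energy solutions to
$$u_{tt}-\Delta u+|u_t|^\alpha u_t=0,\qquad \alpha>0,\tag{1.1}$$
as measured by the energy $E(t)=\int(u_t^2+|\nabla u|^2)\,dx$. Our model case is cubic damping ($\alpha=2$) on a square.

On a bounded domain of $\mathbb R^n$ with Dirichlet conditions and $(n-2)\alpha\le4$, all solutions satisfy $E(t)\le C(1+t)^{-2/\alpha}$ [12, 17]. Much less is known about how fast a given solution really decays. We first recall the situation for simpler equations.

For semilinear parabolic equations, Ghisi, Gobbino and Haraux [6] proved the *slow-fast alternative*. A nonzero decaying solution either stays above the power of $t$ dictated by the nonlinearity, or decays exponentially. They later treated second order equations with linear damping [7]. Choi and Hung [4] classified the rates for analytic gradient problems. In all these results, a solution selects one regime and stays in it.

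For (1.1), the finite dimensional case suggests that every nonzero solution is slow, in the sense that $E(t)\asymp t^{-2/\alpha}$. The available lower bounds, however, require regular data and have larger exponents [9, 10]. Haraux [10, Problem 4.1] posed two questions, which he described as open for every domain and every $\alpha$ (see also [11]).

1. Is there a solution with $E(t)\asymp t^{-2/\alpha}$?
2. Is there a nonzero solution without this property?

Liao [16] recently found sharp rates for a related equation. These are rates for suprema over initial data, and they do not describe individual trajectories.

In Theorem 2.1 we answer the second question in the affirmative. Our solutions leave the slow regime and return to it infinitely often, so there is no slow-fast alternative for (1.1). The construction combines three effects.

- A high-frequency *square wave* damps all small waves faster than it damps itself. It can therefore suppress a second wave, held in reserve, together with all earlier errors.
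- The square wave can be cut into strips with slightly different directions, which meet on a Besicovitch set at a prescribed late time. The damping then absorbs almost all of their energy.
- The reserve can be arranged to outlast the errors. It becomes the next square wave, and the cycle restarts.

The closest earlier mechanism is the absorption of oscillations at a focal point, found by Joly, Métivier and Rauch [13] (see also [3]). In the plane it is not available for $\alpha<2$, whereas Besicovitch compression works for arbitrarily small $\alpha$. The idea of concentrating waves on Besicovitch sets is due to Fefferman [5], and our strips are a variant of the construction in [15]. We pass from beams to true solutions by the profile and averaging methods of [14, 18].

Section 2 contains the classical tools and the main theorem, which is proved in Section 3. Section 4 transfers the result to other domains.

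## 2. Statements

### 2.1 Notation and classical results

We set $g(r)=|r|^\alpha r$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$, and we normalize all measures on tori. We consider two cases.

- **(P)** The domain is $\mathbb T^2$, and $0<\alpha\le2$.
- **(D)** The domain is $(0,\pi)^2$ with Dirichlet conditions, and $\alpha=2$. We identify solutions with solutions on $\mathbb T^2$ that are odd in $x_1$ and in $x_2$.

We use the following three results.

**Theorem A (Existence, see [11, Section 2]).** *For all data of finite energy, (1.1) has a unique global weak solution. It is a limit of strong solutions in the energy space, and the flow is a contraction for the energy.*

**Theorem B (Strichartz estimate).** *With $|D|=(-\Delta)^{1/2}$,*
$$\|e^{it|D|}f\|_{L^4(0,1;L^\infty(\mathbb T^2))}\le C\|f\|_{H^{7/8}(\mathbb T^2)}.$$

This follows from the planar estimates [8], which allow any exponent above $3/4$, and from finite speed of propagation.

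**Theorem C (Composition).** *Let $3/2<s<3/2+\alpha$ with $s\notin\mathbb N$. For real functions on $\mathbb T^d$,*
$$\|g(f)\|_{H^s}\le C\|f\|_\infty^\alpha\|f\|_{H^s}.$$
*For $\alpha=2$ this holds for every $s\ge0$.*

The first assertion is the Bourdaud–Moussai–Sickel estimate [1, 2] for $g\in H^s_{\rm loc}(\mathbb R)$, localized and rescaled by homogeneity. The second is the usual product estimate.

### 2.2 Main result

**Theorem 2.1 (Solutions with no decay rate).** *Let $\gamma_*=2/\alpha+2$ in case (P), and $\gamma_*=3/2$ in case (D). There exist finite-energy solutions of (1.1), with arbitrarily small initial energy, such that*
$$\limsup_{t\to\infty}t^{2/\alpha}E(t)>0\qquad\text{and}\qquad\liminf_{t\to\infty}t^\gamma E(t)=0\quad\forall\gamma<\gamma_*.\tag{2.1}$$

**Remark 2.2.** These solutions never come to rest. Since $\gamma_*>2/\alpha$, even the ratio $\log E(t)/\log t$ has no limit.

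**Remark 2.3.** The theorem does not settle Haraux's question for every domain and exponent. We need $\alpha\le2$ in order to control $|u_t|^\alpha$ by second moments, and we use the flat geometry throughout. The data are not claimed to be more regular than the energy space.

**Open problem.** In cases (P) and (D), is there a nonzero solution with $t^{2/\alpha}E(t)\to0$? Can (2.1) hold for smooth data?

## 3. Proofs

We set
$$\beta=1/\alpha,\qquad\alpha_1=\min\{\alpha,1\},\qquad\Phi(\delta)=\delta^{\alpha_1}+\delta^\alpha.$$
In terms of $z=u_t+i|D|u$ and $v=\operatorname{Re}z$, equation (1.1) reads $z_t=i|D|z-g(v)$, and $E=\|z\|_2^2$. The mean of $\operatorname{Im}z$ is always taken to be zero.

### 3.1 Relaxed systems

A *relaxed system* couples $z(t,x)$ with finitely many *beams* $w_j$, which model waves of infinite frequency. It involves independent random parameters with values in compact sets:

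- a *lane* $\zeta$;
- a *fine variable* $y$, uniform on $\mathbb R/\mathbb Z$;
- one *label* $\xi_j$ for each beam.

The beam $w_j$ is a real function of $(t,x,\xi_j)$, and possibly of $\zeta$ and $y$. It has mean zero in $\xi_j$. With $V=v+\sum w_j$, the equations are
$$z_t=i|D|z-\mathbb E\,g(V),\qquad(\partial_t+\omega_j\cdot\nabla+c_j\partial_y)w_j=-\tfrac12\Pi_jg(V).\tag{3.1}$$
Here $\omega_j$ is a unit vector, $c_j\in\mathbb R$, and $\nabla=\nabla_x$. The operator $\Pi_j$ averages over the parameters on which $w_j$ does not depend, and then subtracts the mean in $\xi_j$. Beams are defined for all parameter values, and suprema include sets of probability zero.

For $U=(z,(w_j))$, let $\|U\|^2=\|z\|_2^2+2\sum\mathbb E\|w_j\|_2^2$. Two solutions satisfy
$$\frac d{dt}\|U-\tilde U\|^2=-2\,\mathbb E\!\int\big(g(V)-g(\tilde V)\big)(V-\tilde V)\,dx\le0.\tag{3.2}$$
In the same way,
$$\frac d{dt}\|\nabla U\|^2=-2\,\mathbb E\!\int g'(V)|\nabla V|^2\,dx.\tag{3.3}$$

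Let $\|U\|_{(s)}$ be the sum of the $H^s$ norms of the components, with a supremum over the parameters. Besides $x$, we may count one periodic parameter among the Sobolev variables in case (P), and any number of them in case (D). We take $s$ as in Theorem C, and larger than half the number of Sobolev variables. Then $H^s$ embeds in the Wiener algebra $\mathcal W$ of absolutely convergent Fourier series.

Our data are smooth in the Sobolev variables and continuous in the other parameters. The usual iteration, contracting in $\|\cdot\|_{(0)}$, gives a unique local solution. By Theorem C,
$$\|U(t)\|_{(s)}\le\|U(0)\|_{(s)}\exp\Big(C\int_0^t\|V\|_\infty^\alpha\Big),\tag{3.4}$$
and the solution continues as long as this integral is finite.

The next lemma covers both changes of the laws of the parameters and high-frequency limits. Consider equations
$$U_N'=i\Lambda_NU_N-G_N(U_N).$$
On each component, $\Lambda_N$ is a real Fourier multiplier, possibly with a fixed drift in $y$ added. The term $G_N(U)$ is obtained from $g(V)$ by averaging operators as above, which converge in operator norm and define a limit $G$. We call a Fourier mode of a component *resonant* if $\Lambda_N$ has a finite limit $\Lambda$ on it, and *nonresonant* if $|\Lambda_N|\to\infty$ on it. Let $P$ be the projection onto the resonant modes.

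**Lemma 3.1 (Convergence on bounded intervals).** *Let $U=PU$ solve $U'=i\Lambda U-PG(U)$ on $[0,t_0]$. Assume that every mode occurring in $G(U)$ is resonant or nonresonant, and that $U_N(0)\to U(0)$ smoothly. Then $U_N$ exists on $[0,t_0]$ for large $N$, and $U_N\to U$ uniformly in $\|\cdot\|_{(s)}$.*

*Proof.* As long as $\|V_N-V\|_\infty\le1$, the nonlinearities are uniformly Lipschitz in $\|\cdot\|_{(0)}$. Moreover, (3.4) bounds $U_N$ in $\|\cdot\|_{(s')}$ for some $s'>s$.

The function $U$ satisfies the Duhamel formula of the $N$-th equation up to an error that tends to zero in $\|\cdot\|_{(0)}$. Indeed, compactness reduces this claim to finitely many modes, and the nonresonant ones are handled by the Riemann–Lebesgue lemma. Gronwall's lemma gives convergence in $\|\cdot\|_{(0)}$. Interpolation gives convergence in $\|\cdot\|_{(s)}$, hence in $L^\infty$, which closes the continuity argument. ∎

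### 3.2 Square beams and saturation

A beam is *square* if its label is a fair sign $\sigma$. It then has the form $\sigma a$, and we call $a\ge0$ its amplitude. Writing $V=V'+\sigma a$, along the characteristics of the beam we have
$$\frac d{dt}\log a=-\frac14\int_{-1}^1\mathbb E'g'(V'+ha)\,dh,\tag{3.5}$$
where $\mathbb E'$ averages over the parameters on which the beam does not depend.

Each of our systems has a distinguished square beam, the *carrier*. It does not depend on $y$, and its amplitude is denoted by $b$. In case (P) its direction is $e_1$.

In case (D), all systems and data are invariant under each reflection $x_i\mapsto-x_i$ combined with $V\mapsto-V$. Every beam thus comes with its mirror images. In particular, the carrier is a pair $\sigma_\pm b^\pm$ with directions $\pm e_1$ and $b^-(t,x_1,x_2)=b^+(t,-x_1,x_2)$.

There is an explicit solution $\bar U$ in which only the carrier is nonzero. Its amplitude is $\bar b$, and $\mathbb E\,g'(\bar V)=2\kappa/t$, where
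$$\bar b=(2\beta/t)^\beta,\quad\kappa=\beta+1\quad\text{in (P)};\qquad\bar b=\tfrac12t^{-1/2},\quad\kappa=\tfrac34\quad\text{in (D)}.$$
Note that $\gamma_*=2\kappa$. The whole construction rests on the inequality $\kappa>\beta$.

Let $\delta(t)=t^\beta\|V-\bar V\|_\infty$. We say that $U$ *saturates* if it is global and $\delta(t)\to0$.

**Lemma 3.2 (Stability of saturation).**

*(a) If $U$ is global and $\int_t^{t+1}\Phi(\delta)\to0$, then $\|U-\bar U\|_{(s)}=O(t^{-\kappa})$. In particular, $U$ saturates.*

*(b) There is $\varepsilon_0>0$, depending only on $\alpha$ and the number of beams, such that $U$ saturates whenever $t^\beta\|U(t)-\bar U(t)\|_{\mathcal W}<\varepsilon_0$ for some $t\ge1$.*

*Proof.* Since the labels are independent and the beams have mean zero, the linearization at $\bar U$ decouples. The equation for $z$ is
$$z_t=i|D|z-\frac{2r}t\operatorname{Re}z,\tag{3.6}$$
with $r=\kappa$. On a real Fourier mode of frequency $k\ge1$ it becomes $X'=-kY-2rX/t$, $Y'=kX$. The function $F=X^2+Y^2+2rXY/(kt)$ satisfies $F'=(-2r/t+O(t^{-2}))F$ for large $t$. The zero mode is real and decays faster. Hence the propagator of (3.6) from $\tau\ge1$ to $t$ has norm at most $C(t/\tau)^{-r}$.

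In case (D), the sum $X$ and the difference $Y$ of the perturbations of $b^\pm$ satisfy
$$X_t+Y_{x_1}=-2\kappa X/t,\qquad Y_t+X_{x_1}=0.$$
Since $Y$ is odd in $x_1$, the same bound holds. All other beams, and the carrier in case (P), are transported with damping $\kappa/t$.

We claim that the nonlinear remainder is bounded by
$$Ct^{-1}\Phi(\delta(t))\,\|U-\bar U\|_{(s)}.\tag{3.7}$$
For fixed signs the remainder is $g(c+f)-g(c)-g'(c)f$, where the constant $c$ is zero or comparable to $t^{-\beta}$ in absolute value. If $\|f\|_\infty\le|c|/2$, Moser's estimate for smooth functions gives the bound $C|c|^{\alpha-1}\|f\|_\infty\|f\|_{H^s}$. Otherwise we apply Theorem C to $c+f$, and use $|c|\le2\|f\|_\infty\le C\|f\|_{H^s}$. This proves (3.7).

By Gronwall's lemma,
$$\|(U-\bar U)(t)\|_{(s)}\le C(t/\tau)^{-\kappa}\|(U-\bar U)(\tau)\|_{(s)}\exp\Big(C\int_\tau^t\Phi(\delta(t'))\frac{dt'}{t'}\Big).$$
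Under the assumption of (a), this is at most $t^{-\kappa+o(1)}$. The integral therefore converges, and (a) follows.

Finally, $g$ is analytic near the values of $\bar V$ in both cases. The same estimate thus holds in $\mathcal W$, with $\delta$ replaced by $t^\beta\|U-\bar U\|_{\mathcal W}$, as long as this quantity is small. A continuity argument proves (b). ∎

### 3.3 Besicovitch strips

Let $0<\eta\le1/4$ and $m\ge3$. For $j\in\{0,1\}^m$ we set
$$f_k(t)=1-t-\frac{\eta k}m\Big(\frac12-t\Big),\qquad y_j(t)=\sum_{k=1}^mj_k2^{-k}f_k(t),$$
and we consider the moving interval $I_j(t)=y_j(t)+(0,(1-\eta)2^{-m})$ in $\mathbb R/\mathbb Z$.

**Lemma 3.3.** *The velocities $y_j'$ are distinct, and the following statements hold.*

*(i) The intervals $I_j(t)$ are pairwise disjoint for $0\le t\le\eta/2$.*

*(ii) Their union has measure at most $4/m$ for $1\le t\le1+\eta/4$.*

*(iii) Let $Y(\tau)$ be a point moving with $I_j(\tau)$. Let $i\ne j$, and let $\phi\ge0$ be a function on $\mathbb R/\mathbb Z$ vanishing outside $(0,(1-\eta)2^{-m})$. Then*
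$$\int_t^{2t}\phi\big(Y(\tau)-y_i(\tau)\big)\,d\tau\le5t\int\phi\qquad\forall t\ge4.$$

*Proof.* If $h_1\ge\dots\ge h_m>0$, then the sums $\sum j_k2^{-k}h_k$ are at least $2^{-m}h_m$ apart, as one sees from the first differing digit. We apply this three times.

- With $h_k=-f_k'$, it shows that the velocities are distinct.
- With $h_k=f_k(t)\in[1-\eta,1]$, it gives (i).
- With $h_k=-f_k(t)\ge1$, it shows that for $t\ge4$ the intervals are disjoint as subsets of $\mathbb R$.

For (ii), write $f_k=(t-\frac12)(\eta k/m-e)$ with $e=(t-1)/(t-\frac12)\le\eta/2$. Let $l=\lfloor me/\eta\rfloor\le m/2$. Then $0\le f_k\le(k-l)/m$ for $k>l$. The intervals sharing their first $l$ digits therefore lie in one interval of length $2^{1-l}/m+2^{-m}$. The total measure is at most $2/m+2^{-m/2}\le4/m$.

For (iii), the affine function $d=Y-y_i$ satisfies $|d(1)|\le1/4$. By the disjointness in $\mathbb R$, the integral vanishes unless $|d|\ge3/4$ somewhere in $[t,2t]$. In that case $t|d'|\ge1/4$, and the integral is at most $(t+1/|d'|)\int\phi$. ∎

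### 3.4 Estimates for the absorbing system

We now define the relaxed system that produces a drop of the energy. The lane ranges over the triangle $\{\zeta_A,\zeta_B\ge0,\ \zeta_A+\zeta_B\le1\}$. Its law gives mass $p$ to $A=(1,0)$ and mass $1-p$ to $B=(0,1)$. The other lanes will be needed only to connect these two smoothly. The carrier depends on the lane.

Let $\theta_A=1-2\eta$ and $\theta_B=1-\eta$. Let $\chi_A,\chi_B$ be smooth functions with values in $[0,1]$, supported in $(0,\theta_A)$ and $(0,\theta_B)$ respectively. Fix $T\ge1$ and $b_0>0$.

For each $j\in\{0,1\}^m$ we add a square beam, called an *absorber*. It has direction $e_1$, drift $c_j=y_j'/T$, and initial amplitude
$$a_j(0)=b_0\,(\zeta_A\chi_A+\zeta_B\chi_B)\big(2^m(y-y_j(0))\big).\tag{3.8}$$
Thus $a_j(t)$ is supported in $y\in I_j(t/T)$. In case (D) we also add its mirror image. We set
$$\varrho(t)^2=\sup_{x,\zeta}\int\sum_ja_j^2\,dy,\qquad\mathcal N=\|z\|_2+\|\nabla U\|,\qquad J(t_1,t_2)=\int_{t_1}^{t_2}\Phi(t^\beta\|v\|_\infty)\frac{dt}t,$$
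where the sum runs over the absorbers with direction $e_1$. No constant in this subsection depends on $T$, $m$ or the cutoffs.

**Lemma 3.4 (Basic estimates).** *All amplitudes are nonincreasing along characteristics, and $\|z\|_2$ and $\mathcal N$ are nonincreasing in time. Moreover,*
$$b+a_j+\varrho\le Ct^{-\beta},\qquad\varrho(4T)^2\le C_\eta T^{-2\beta}/m.\tag{3.9}$$
*If $t\ge1$ and $\mathcal N(t)$ is small enough, then the solution is global and*
$$\|v\|_{L^4(t,t+1;L^\infty)}\le C\|z(t)\|_2^{1/8}\|z(t)\|_{H^1}^{7/8}+C\big(t^{-1/2}+\mathcal N(t)^{\alpha/2}\big)\mathcal N(t).\tag{3.10}$$

*Proof.* The sum $S=V-v$ of the beams is symmetric. Hence $\mathbb E\,g(V)=v\int_0^1\mathbb E\,g'(S+hv)\,dh$. Together with (3.3) and (3.5), this gives the monotonicity statements.

If $R$ is symmetric and independent of $V'$, then $\mathbb E[Rg(V'+R)]\ge\mathbb E|R|^{\alpha+2}$. This follows from the inequality $g(x+r)-g(x-r)\ge2g(r)$ for $r\ge0$. Taking $R$ to be one beam, we find $2a'\le-a^{1+\alpha}$.

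Next take $R=\sum\sigma_ja_j$ at fixed $y$, and follow $e=\int\sum a_j^2\,dy$ along a ray. The inequalities of Jensen and Hölder give
$$e'\le-\Big|\bigcup_jI_j(t/T)\Big|^{-\alpha/2}e^{1+\alpha/2}.$$
Now (3.9) follows from Lemma 3.3(ii).

Let $X$ be the left side of (3.10), let $f=\mathbb E\,g(V)$, and let $\Gamma=\|v\|_\infty^\alpha+1/t$. Since $\alpha\le2$, estimate (3.9) gives
$$|f|\le C\Gamma|v|,\qquad|\nabla f|^2\le C\Gamma\,\mathbb E\big[g'(V)|\nabla V|^2\big].$$
As long as $X\le1$, it follows from (3.3) that
$$\|f\|_{L^1(t,t+1;H^1)}\le C(X^{\alpha/2}+t^{-1/2})\mathcal N(t).$$
Theorem B and a continuity argument give first $X\le C\mathcal N(t)$, and then (3.10). Global existence follows from (3.4). ∎

**Lemma 3.5 (Recovery of one lane).** *Given $C_0$ and $\varepsilon>0$, there exist $M$ and $\delta_0>0$ with the following property. Let $T_*\ge\max\{4T,1/\delta_0\}$ and $t_1\le\infty$. Suppose that at time $4T$, on a given lane,*
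$$\max b\le C_0\min b,\qquad\min b\ge C_0^{-1}T_*^{-\beta},\qquad\varrho\le\delta_0T_*^{-\beta}.$$
*Suppose also that $J(4T,t_1)\le1$ and $J(T_*,t_1)\le\delta_0$. Then on this lane*
$$t^\beta\big(|b-\bar b|+\max_ja_j\big)\le\varepsilon\qquad\text{for }MT_*\le t<t_1.$$
*If $t_1=\infty$, the left side tends to zero, uniformly over the lanes satisfying the assumptions.*

*Proof.* We may assume that $\varepsilon$ is small. In this proof $\varrho$ refers to the given lane. Let $J'$ be defined like $J$, with $\varrho$ in place of $\|v\|_\infty$. We first argue on the interval where $J'(4T,t)\le\delta_1$, for a small $\delta_1\ge\delta_0$.

*The carrier.* We claim that along each ray $Y=b^{-\alpha}$ satisfies
$$Y'=\frac\alpha2+(q+e)Y,\qquad\Big|\int_\tau^te\,\Big|\le C\big(J(\tau,t)+J'(\tau,t)+1/\tau\big).$$
Here $q=0$ in case (P), while in case (D) $q$ is three times the mean of $1/Y$ in $x_1$.

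In case (P) the claim follows directly from (3.5). In case (D), fix $x_2$ and let $B(t,r)=b^+(t,r+t,x_2)$. Then
$$-2\partial_t\log B=B^2+3B(t,-r-2t)^2+O(\|v\|_\infty^2+\varrho^2).$$
During a time interval of length $\pi$, the point $-r-2t$ runs once around $\mathbb T$. We freeze $B$ on each such interval and use $B^2\le C/t$. This shows that replacing the middle term by $q$ changes its integral over $[\tau,t]$ by $O(1/\tau)$, and proves the claim.

Let
$$G=\exp\int_{4T}^tq,\qquad H=\min Y(4T)+\frac\alpha2\int_{4T}^tG^{-1}.$$
Variation of constants gives $Y\asymp GH$. Hence $(GH)'=\alpha/2+qGH$ is bounded, and $GH\le Ct$ for $t\ge T_*$. It follows that $H'/H\ge c/t$ for $t\ge T_*$. Using variation of constants again, we obtain
$$Y=GH\big(1+O(\delta_1)+O((T_*/t)^c)\big).$$
Up to the same errors, $(GH)'$ equals $\alpha/2$ in case (P) and $4$ in case (D). In both cases this is $(\bar b^{-\alpha})'$. Therefore $t^\beta|b-\bar b|\le\varepsilon/2$ for $t\ge M_1T_*$, provided $\delta_1$ is small and $M_1$ is large.

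*The absorbers.* We claim that there is $r>\beta$ such that $a_j(2t)\le2^{-r}a_j(t)$ along characteristics, whenever $t\ge M_1T_*$ and $t^\beta\varrho(t)$ is small.

If $\alpha\ge1$, then $g'$ is even and convex. Averaging (3.5) over the signs of the carrier shows that the decay rate is at least $(\kappa-C\varepsilon)/t$, which proves the claim.

If $\alpha<1$, we are in case (P). We have
$$c_\alpha:=\inf_{a>0}\frac{g(1+a)-g(1-a)}{2a}>1.$$
Indeed, the quotient exceeds $1$ by the strict convexity of $g$ on $[0,\infty)$, and its limits at $0$ and $\infty$ are $1+\alpha$ and $\infty$. Since $g'$ is $\alpha$-Hölder continuous, (3.5) gives
$$-\frac d{dt}\log a_j\ge\frac{c_\alpha\beta}t-C\Big(|v|^\alpha+|b-\bar b|^\alpha+\Big(\sum_{i\ne j}a_i^2\Big)^{\alpha/2}\Big).$$
By Lemma 3.3(iii) and the monotonicity of the amplitudes, $\int_t^{2t}\sum_{i\ne j}a_i^2\le5t\varrho(t)^2$ along the characteristic. The error term therefore has a small integral over $[t,2t]$, and the claim follows.

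Up to time $M_1T_*$ we have $\varrho\le\delta_0T_*^{-\beta}$, and afterwards $\varrho$ decays like $t^{-r}$. For small $\delta_0$, the bound $J'\le\delta_1$ thus persists up to $t_1$. By (3.9) and the claim, $t^\beta a_j\le\varepsilon/2$ after a time $MT_*$.

If $t_1=\infty$, the tails of $J$ and $J'$ tend to zero. Repeating the argument for the carrier with larger and larger $T_*$ gives the last statement. ∎

From now on we set $\kappa'=(\beta+\kappa)/2$.

**Lemma 3.6 (Decay of gradients).** *There exist $L>1$ and $\varepsilon>0$ with the following property. Let $t\ge4T$. If $J(t,Lt)\le\varepsilon$, and $\tau^\beta(|b-\bar b|+\max_ja_j)\le\varepsilon$ on lanes $A$ and $B$ for $\tau\in[t,Lt]$, then*
$$\|z(Lt)\|_2\le L^{-\kappa'}\|z(t)\|_2,\qquad\|\nabla U(Lt)\|\le L^{-\kappa'}\|\nabla U(t)\|.$$

*Proof.* Fix $L$ so that the linear propagator in the proof of Lemma 3.2 has norm at most $\frac12L^{-\kappa'}$ over $[t,Lt]$. The gradient $\nabla U$ solves the linearized system with sources given by projections of $(g'(V)-g'(\bar V))\nabla V$. Including mirror images in the sums, set
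$$\psi=\tau^{-1}\Phi\Big(\tau^\beta\Big(|v|+\sum|b-\bar b|+\Big(\sum a_j^2\Big)^{1/2}\Big)\Big).$$
Let $\mathbb E_\sigma$ denote the average over all signs. Khintchine's inequality gives
$$\mathbb E_\sigma\big|(g'(V)-g'(\bar V))\nabla V\big|^2\le C\psi^2\,\mathbb E_\sigma|\nabla V|^2.\tag{3.11}$$

The strips have total width at most $1$. By Lemma 3.3(iii), the number of strips met by a characteristic of an absorber has bounded time average. Since $\alpha\le2$, it follows that
$$\int_t^{Lt}\sup_x\mathbb E\psi\,d\tau\le\varepsilon',\qquad\int_t^{Lt}\psi\,d\tau\le\varepsilon'\ \text{ along every such characteristic},$$
where $\varepsilon'\to0$ as $\varepsilon\to0$.

Let $\mathcal D=\int_t^{Lt}\mathbb E\int\psi|\nabla V|^2$. We apply the Cauchy–Schwarz inequality with weight $\psi$, Bessel's inequality in the signs, and (3.11). This bounds the Duhamel terms by $C(\varepsilon'\mathcal D)^{1/2}$. For the absorbers the bound holds even with the supremum in time, along each characteristic, taken inside the $L^2$ norm.

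We insert these bounds in the definition of $\mathcal D$, using the orthogonality of the signs. This gives
$$\mathcal D\le C\varepsilon'\big(\|\nabla U(t)\|^2+\varepsilon'\mathcal D\big).$$
The Duhamel terms are therefore $O(\varepsilon')\|\nabla U(t)\|$, which proves the second estimate. The first follows because $z$ solves (3.6), with $r=\kappa$, up to a source bounded by $C|v|\,\mathbb E\psi$. ∎

### 3.5 One drop of the energy

We call a solution *basic* if it consists only of $z$ and the carrier, with no lane, if $z(0)$ is smooth, and if $b(0)$ is a positive constant. The following statement is the inductive step.

**Proposition 3.7.** *Let $U^0$ be a saturating basic solution with $b(0)=b_0$. Let $\gamma<2\kappa$, $t_0>0$ and $\varepsilon>0$. Then there exists a saturating basic solution $U^1$ such that*

1. *$b^1(0)\le b_0/4$ and $\|z^1(0)-z^0(0)\|_2\le3b_0$;*
2. *$\big|\|U^1(t)\|^2-\|U^0(t)\|^2\big|<\varepsilon$ for $0\le t\le t_0$;*
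3. *$t^\gamma\|U^1(t)\|^2<\varepsilon$ for some $t>t_0$.*

The proof has two parts. In this subsection we construct a saturating solution of the absorbing system with properties 2 and 3. In the next one we turn it into a basic solution.

Two lanes are needed because the new carrier starts out small, and yet has to overtake $z$. Before the drop, lane $A$ is damped less than the average, so there the carrier overtakes $z$. After the drop, lane $A$ recovers first. It then damps $z$, but not the carrier on lane $B$, which overtakes $z$ in turn.

*Choice of parameters.* Let $\lambda=(1+p)/\kappa'$, and fix $p>0$ so small that
$$c_1:=\alpha_1(1-\lambda\beta-2p)>3p.$$
Set $r_A=\kappa\theta_A$, $r_B=\kappa\theta_B$ and $r_0=pr_A+(1-p)r_B$. We take $\eta$ small, and in particular such that
$$2r_A>\gamma,\qquad2\kappa\eta<\min\{1/2,\ \alpha_1(r_A-\beta)\}.\tag{3.12}$$
The data are $z(0)=z^0(0)$, $b(0)=\eta b_0$, and (3.8). After $\eta$ we choose, in this order, $T$, the cutoffs, and $m$. Constants may depend on $\eta$, but not on these later choices. We write
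$$\mu_i=T^{-r_i}\quad(i=0,A,B),\qquad K=T^{\kappa\eta},$$
so that $\mu_A=K\mu_B$ and $\mu_0=K^p\mu_B$. The relevant times are
$$T_1=\eta T/2\ <\ 4T\ <\ T_A=\mu_A^{-\alpha}\ <\ T_2=T_AK^\lambda\ <\ T_B=\mu_B^{-\alpha}.$$

We split $\nabla U$ into three blocks: $\nabla z$, the gradient of the carrier on lane $A$, and everything else. Let $X_0=\|z\|_{H^1}$, and let $X_A$ and $X_B$ be the norms of the second and third blocks.

*Before the compression.* On $[0,T_1]$ the strips are disjoint. On lane $i\in\{A,B\}$ the absorbers therefore act as one square beam without drift, together with its mirror image in case (D). Its initial amplitude is $\iota b_0$, where $\iota$ has the law of $\chi_i$ on $[0,1]$. This description involves neither $T$ nor $m$.

Consider first the limit system in which $\iota\in\{0,1\}$, and $\iota=1$ with probability $\theta_i$. As $\eta\to0$, its solution converges on bounded intervals to $U^0$, by Lemma 3.1. In this limit the absorber takes the role of the old carrier.

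We repeat the proof of Lemma 3.2 in $H^s$, around the solution with $a=\iota\bar b$, $b=0$ and $z=0$. The linear decay exponents are now $\kappa$ for $a-\iota\bar b$, $r_i$ for the carrier $b_i$ on lane $i$, and $r_0$ for $z$. All of them exceed $\beta$, and the constants are uniform for small $\eta$. Since $U^0$ saturates, the deviation is $O(t^{-r_A})$ when $\eta$ is small.

By (3.7) and (3.12), the remainder is then $O(t^{-1-\kappa-c})$ for some $c>0$. Hence each component decays with its own linear exponent. Moreover, (3.5) gives $(\log b_i)'=-r_i/t+O(t^{-1-c})$, and so $b_i\asymp t^{-r_i}$.

Now fix $T$ large, with $T_1>t_0$. Take $\chi_i$ equal to $1$ on nearly all of $(0,\theta_i)$. Lemma 3.1 gives property 2, and also the bounds
$$X_i\le C\mu_i\quad(i=0,A,B),\qquad b_A\asymp\mu_A,\qquad b_B\asymp\mu_B\tag{3.13}$$
at time $T_1$. By Lemma 3.4 the solution is global, and $\mathcal N\le C\mu_A$ from then on. In view of (3.12), estimate (3.10) yields
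$$\|v\|_{L^4(t,t+1;L^\infty)}\le CX_0(t)+C\mu_B/K\qquad\forall t\ge T_1.\tag{3.14}$$

*The compression.* Write $\nabla V=W_0+W_A+W_B$ according to the three blocks. In the analogue of (3.3) for a single block, the diagonal term has the good sign. Only the cross terms $\mathbb E\int g'(V)W_i\cdot W_l$ need to be estimated. We use the elementary inequalities
$$|g'(x+h)-g'(x-h)|\le C|x|^{\alpha-1}|h|,\qquad|g'(x+h)-g'(x-h)|\le C|h|^\alpha\ \text{ if }\alpha\le1.\tag{3.15}$$
The first holds for all $x\ne0$ and all $h$, because $\alpha\le2$.

In a cross term containing $W_0$, we symmetrize by reversing all signs. In the remaining one, we reverse the signs of the carrier. By (3.15) and (3.9), each cross term is at most
$$Ct^{-1}\Phi\big(t^\beta(\|v\|_\infty+\mu_A)\big)X_iX_l,\tag{3.16}$$
and $\mu_A$ can be omitted if the term contains $W_0$.

The integral of this coefficient over $[T_1,4T]$ is $O(T^{-\alpha_1(r_A-\beta)})=o(1/K)$. Hence the bounds for $X_i$ in (3.13) still hold at time $4T$. So do the bounds for $b_i$, because $0\ge(\log b_i)'\ge-C(\|v\|_\infty^\alpha+1/t)$.

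For large $m$, (3.9) now gives $\|U(4T)\|^2\le CT^{-2r_A}$. For large $T$, this is property 3.

*Recovery of lane $A$.* Let $h(t)=\max\{1,t/T_A\}$. We claim that on $[4T,T_2]$,
$$X_0\le C\mu_0h^{-p\kappa'},\qquad X_A\le C\mu_Ah^{-\kappa'},\qquad X_B\le C\mu_B.\tag{3.17}$$
Each right side is at least $K^{-p}\mu_B$, so errors of this size are harmless. We argue under the bootstrap assumption $X_0\le K^p\mu_0$. By (3.14), it implies $J(4T,t)\le CK^{-c_1}$.

We first remove the sum $R$ of the absorbers from the equations for $z$, $\nabla z$ and $\nabla b$, and from the cross terms. In the terms containing $\nabla R$, only the part of $g'(V)$ that is odd in $R$ contributes. By (3.15), its $L^2$ norm in $(y,\sigma)$ tends to zero with $\varrho$. In the other terms we only need $g'(V)-g'(V-R)$ to tend to zero in $L^1$ of $(y,\sigma)$, which is true since $\alpha\le2$. Both limits are uniform in $x$, after integration in time. For fixed $T$, the total error on $[4T,T_2]$ thus tends to zero as $m\to\infty$.

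By (3.16), the effect of $X_0$ on $X_A$ and $X_B$, and the effect of $X_B$ on $X_0$, are at most
$$CK^{-c_1}K^p\mu_0=o(K^{-p}\mu_B).$$
This proves the bound for $X_B$. The only coupling left is the effect of $X_A$ on $X_0$. By the first inequality in (3.15), it is a source of size at most
$$C\|v\|_\infty\,\|b_A^{\alpha-1}\|_\infty\,X_A.\tag{3.18}$$

Apply Lemma 3.5 to lane $A$, with $T_*=T_A$ and a small tolerance $\varepsilon_1$. Up to time $MT_A$ we have $X_A\le C\mu_A$, and $b_A\asymp\mu_A$ by (3.5). The source (3.18) is then at most $C\|v\|_\infty/T_A$. By (3.14) and Gronwall's lemma, $X_0\le C\mu_0$ on this interval.

After time $MT_A$, we compare with the linear system in which lane $A$ carries $\bar b$ and lane $B$ is empty. Its decay exponents are $\kappa$ for $X_A$ and, by (3.6), $p\kappa$ for $X_0$. The diagonal coefficients differ from those of this system by $C\varepsilon_1/t$, plus a term with integral $O(K^{-c_1})$. For small $\varepsilon_1$, Duhamel's formula gives the bound for $X_A$.

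The source (3.18) is now at most $Ct^{-1}h^{\beta-\kappa'}\|v\|_\infty$, and the coefficient has bounded integral. A second application of (3.14) and Gronwall's lemma gives the bound for $X_0$. This improves the bootstrap assumption for large $T$, and proves (3.17).

At time $T_2$ we conclude that
$$\|z\|_2\le CK^{-p^2}\mu_B,\qquad\mathcal N\le C\mu_B.\tag{3.19}$$

*Recovery of lane $B$.* Take the tolerance from Lemma 3.6, and the corresponding $M$ and $\delta_0$ from Lemma 3.5. We may assume that $\delta_0$ is smaller than this tolerance. Let $t_1$ be maximal such that $J(4T,t_1)\le\delta_0$.

For large $m$, Lemma 3.5 applies to lanes $A$ and $B$ with $T_*=T_B$. Lemma 3.6 can therefore be iterated on $[MT_B,t_1)$. By (3.19), monotonicity and (3.10), we obtain
$$\|v\|_{L^4(t,t+1;L^\infty)}\le o(1)\,\mu_B\max\{1,t/T_B\}^{-\kappa'}\qquad\text{for }T_2\le t<t_1,\tag{3.20}$$
where $o(1)$ refers to $T\to\infty$. Since $\kappa'>\beta$, this gives $J(4T,t_1)=o(1)$. Hence $t_1=\infty$ for large $T$.

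*The other lanes.* Now $T$ and the cutoffs are fixed. By (3.5), at time $4T$ the carrier lies between two positive constants that depend neither on the lane nor on $m$. By (3.20), $J(T_*,\infty)\to0$ as $T_*\to\infty$, uniformly for large $m$. If we choose $T_*$ large, and then $m$ large, Lemma 3.5 applies to all lanes. By (3.20) and Lemma 3.2(a), the solution saturates.

### 3.6 Elimination of the parameters

We complete the proof of Proposition 3.7. Each of the following finitely many operations changes the energy on $[0,4T]$ as little as we wish. Properties 2 and 3 are therefore preserved.

*Smooth parameters.* Allow the label of each absorber to take every value $\xi\in[-1,1]$, with initial value $\xi a_j(0)$, while keeping its law. Along a characteristic, all values of $\xi$ give solutions of one scalar differential equation. Hence $|w_j|\le a_j$, and the extended solution still saturates.

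Choose a smooth $h:\mathbb T\to[-1,1]$ with $h(\cdot+\pi)=-h$. Choose also a smooth even map $\ell$ from $\mathbb T$ to the triangle of lanes, vanishing near $\pi\mathbb Z$. We can make their laws arbitrarily close in total variation to the laws of a fair sign and of the lane. By Lemmas 3.1 and 3.2, the solution with these new laws saturates. After composing with $h$ and $\ell$, the lane and the labels of the absorbers are uniform on $\mathbb T$, and the data depend smoothly on them.

*Substitution of phases.* We treat case (P) first. To eliminate a periodic parameter $X$, we replace it in the data by a fast linear phase $\varphi_N(t,x)$. We seek the new solution in the form $U_N(t,x,\varphi_N(t,x))$, where every component of $U_N$ may depend on $X$. Then $U_N$ solves an equation as in Lemma 3.1, with no averaging in $X$. We check below that the limit equation is the old system.

By Lemma 3.2(a), at some late time the old solution satisfies the smallness condition of Lemma 3.2(b) in the Wiener norm of $(x,X)$. Substitution does not increase this norm. The new solution therefore saturates for large $N$. Its energy converges to the old one on bounded intervals, by the Riemann–Lebesgue lemma.

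We perform the following substitutions in order. In each of them, $(k,n)$ denotes the Fourier variable of $(x,X)$.

1. *The lane.* Set $\zeta=Nx_2$. The multipliers of the beams do not change. The multiplier of $z$ is $|k+Nne_2|$, which is nonresonant for $n\ne0$.

2. *The fine variable.* Set $y=N(x_2-N^{-1/2}t)/2\pi$. At the same time, tilt the absorbers so that their vertical speeds are $N^{-1/2}+2\pi c_j/N+o(1/N)$. Their transport operators converge to the old ones. For $z$ and for the carrier, all modes with $n\ne0$ are nonresonant.

   The new directions are distinct, and differ from $e_1$. We choose them of the form $\nu_j/|\nu_j|$, with $\nu_j\in\mathbb Z^2$ and $|\nu_j|\in\sqrt{q_j}\,\mathbb N$ for distinct primes $q_j\equiv1\pmod4$. Such directions are dense: multiply a Gaussian prime of norm $q_j$ by squares of Gaussian integers.

3. *The labels, one absorber at a time.* Set $\xi_j=N(|\nu_j|t-\nu_j\cdot x)$. Remove the beam $w_j$ and add $2w_j^+$ to $z$, where $w_j^+$ is the part of $w_j$ with $n>0$. This changes neither $V$ nor the energy.

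   The multiplier of $z$ is $|k-Nn\nu_j|-Nn|\nu_j|$. It equals $|k|$ for $n=0$, tends to $-k\cdot\omega_j$ for $n>0$, and diverges for $n<0$. The resonant part of the equation thus consists of the old equations for $z$ and $w_j$. For any other beam, with direction $\omega$, the modes with $n\ne0$ are nonresonant because $|\nu_j|\ne\nu_j\cdot\omega$. After the substitution we subtract the mean of $\operatorname{Im}z$, which is $o(1)$ and does not affect $V$.

*Modifications in case (D).* Substitution 1 is unchanged. After it, the absorbers vanish near the lines $x_2\in\pi\mathbb Z$ for all times. We split each of them into an upper and a lower part, with separate labels and separate fine variables. This does not change the solution.

Since $s$ is now arbitrary, Lemma 3.2(a) gives a time $t^*>4T$ at which the smallness condition of Lemma 3.2(b) holds in the Wiener norm of *all* the periodic variables. We carry out the remaining substitutions on $[0,t^*]$ only. Each of them preserves this strict inequality, and we apply Lemma 3.2(b) once, at the end.

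In substitution 2, the lower absorbers receive the mirror phase and the mirror tilt. For large $N$, the upper and lower supports remain disjoint on $[0,t^*]$. Hence no mode of $g(V)$ involves both upper and lower variables.

In substitution 3, we treat the four mirror images of an absorber together. We add $\pi$ to the phase at each reflection, so that $z$ remains odd. A mode of $g(V)$ involves at most two of the four phases, with wave vectors $\nu=(\nu^1,\nu^2)$ and $\nu'=(-\nu^1,\nu^2)$. Let $n$ and $n'$ be its coefficients. No new resonance occurs:

- For $z$, the identity $|n\nu+n'\nu'|=(n+n')|\nu|$ forces $nn'=0$.
- For another beam, consider the identity $(n+n')|\nu|=(n\nu+n'\nu')\cdot\omega$. The left side lies in $\sqrt{q_j}\,\mathbb Q$. The right side lies in $\mathbb Q$ or in $\sqrt{q_i}\,\mathbb Q$ with $i\ne j$. Both sides must vanish, which forces $n=n'=0$.

*Conclusion.* In both cases we are left with a saturating basic solution, and $b^1(0)=\eta b_0\le b_0/4$. Up to an arbitrarily small error, $\|z^1(0)-z^0(0)\|_2^2$ equals the initial energy of the absorbers, which is at most $4b_0^2$. This gives property 1 and completes the proof of Proposition 3.7. ∎

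### 3.7 Proof of Theorem 2.1

We start from $z(0)=0$ and a small constant $b(0)=b_0$. This basic solution is a time translate of $\bar U$, so it saturates. By Lemma 3.2(a), there is a constant $e_*>0$ such that $t^{2\beta}\|U(t)\|^2\to2e_*$ for every saturating solution.

Let $\gamma_k$ increase to $2\kappa$. By induction, Proposition 3.7 provides saturating basic solutions $U^k$ and times $t_1<t_1'<t_2<t_2'<\dots$ tending to infinity, such that
$$t_l^{\gamma_l}\|U^k(t_l)\|^2<1/l,\qquad(t_l')^{2\beta}\|U^k(t_l')\|^2>e_*\qquad\forall l\le k.\tag{3.21}$$
Indeed, property 3 gives $t_k$, saturation gives $t_k'$, and property 2 preserves the finitely many earlier strict inequalities.

By property 1, $b^k(0)\le4^{-k}b_0$, and $z^k(0)$ converges in $L^2$ to some $z_*$ with $\|z_*\|_2\le4b_0$. Let $u$ be the solution of (1.1) given by Theorem A, with
$$u(0)=|D|^{-1}\operatorname{Im}z_*,\qquad u_t(0)=\operatorname{Re}z_*.$$
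In case (D) these data are odd in both variables.

A strong solution of (1.1) solves (3.1) with zero carrier. By approximation, (3.2) therefore applies to the pair formed by $U^k$ and $(u_t+i|D|u,\,0)$. It follows that $\|U^k(t)\|^2\to E(t)$ for every $t$. Letting $k\to\infty$ in (3.21), we obtain (2.1). ∎

## 4. Applications

Reflections and dummy variables carry Theorem 2.1 to other domains.

**Theorem 4.1 (Dirichlet conditions).** *Let $\Omega\subset\mathbb R^2$ be the interior of a finite union of closed cells of a square grid. Then the Dirichlet problem for $u_{tt}-\Delta u+u_t^3=0$ in $\Omega$ has a finite-energy solution such that*
$$\limsup_{t\to\infty}tE(t)>0,\qquad\liminf_{t\to\infty}t^\gamma E(t)=0\quad\forall\gamma<3/2.$$

*Proof.* The scaling $u\mapsto L^{1-\beta}u(t/L,x/L)$ preserves (1.1), so we may assume that the cells have side $\pi$. The odd periodic solution of Theorem 2.1 vanishes on all grid lines, and has the same energy in every cell. Its restriction to $\Omega$ is the required solution. ∎

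This covers all rectangles with commensurable sides, and the L-shaped domain.

**Theorem 4.2 (Periodic conditions).** *For every $n\ge2$ and every $0<\alpha\le2$, equation (1.1) on $\mathbb T^n$ has a finite-energy solution satisfying (2.1) with $\gamma_*=2/\alpha+2$.*

*Proof.* Regard the solution of case (P) as a function independent of $x_3,\dots,x_n$. ∎
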